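# A short proof of the fifth moment bound for Hecke $L$-functions in the weight aspect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Khan's bound $K^{2+2\theta+\varepsilon}$ for the fifth moment of $L(\frac12,f)$ over level one Hecke cusp forms of weight about $K$. Here $\theta$ is an exponent towards Selberg's eigenvalue conjecture. A separate supplement removes $\theta$ and gives the sharp bound $K^{2+\varepsilon}$ unconditionally.

## 1. Introduction

Let $H_k$ be the Hecke basis of the cusp forms of weight $k$ for $\mathrm{SL}_2(\mathbb Z)$, with $L(s,f)=\sum\lambda_f(n)n^{-s}$ normalised to have centre $\frac12$. Put
$$\mathcal M=\sum_{\substack{K\le k\le 2K\\ k\text{ even}}}\ \sum_{f\in H_k}L(\tfrac12,f)^5 .$$
Let $\theta\ge0$ be such that every Maass cusp form on every $\Gamma_0(q)$ has eigenvalue at least $\frac14-\theta^2$. Selberg [S] obtained $\theta=\frac14$, and Kim and Sarnak [KS] obtained $\theta=\frac7{64}$. The best previously known bound for $\mathcal M$ is the following.

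**Theorem 1** (Khan [K]). *For every $\varepsilon>0$, we have $\mathcal M\ll_\varepsilon K^{2+2\theta+\varepsilon}$.*

Humphries and Khan [HK] use this in their bound for the twelfth moment. Level aspect analogues are due to Kıral and Young [KY1], Blomer and Khan [BK1], and, over number fields, Yang [Y]. The last two works rest on general spectral reciprocity formulae. The only proof of Theorem 1 that I know in the literature is Khan's.

### What is new

Sections 2 and 3 give a simpler proof of Theorem 1. After the Petersson formula, it consists of Voronoi summation in two variables, followed by the Kuznetsov formula and the spectral large sieve. Khan also uses each of these tools. The following parts of his proof are no longer needed:

- the stationary phase analysis;
- both Poisson summations and both applications of additive reciprocity;
- the oversized "fake main terms", and the special weight function that removes them;
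- newform bases and Hecke relations at higher level.

The starting point is to multiply the moment by the root number $i^k$, which does not change it. The average of Bessel functions then does not oscillate. Writing $L^5=L^2\cdot L^2\cdot L$, we meet Kloosterman sums $S(\ell m,n;c)$ with smooth weights, where typically $m,n\approx K^2$, $\ell\le K$ and $c\approx K\sqrt\ell$. Voronoi summation shortens both $m$ and $n$ to length $\ell$, and produces Kloosterman sums for $\Gamma_0(\ell)$. The large sieve is sharp at exactly this length. The polar terms can be estimated trivially.

Section 4, which is not needed for Theorem 1, goes further. As far as I know, its result is new.

**Theorem 2.** *Unconditionally, $\mathcal M\ll_\varepsilon K^{2+\varepsilon}$.*

Its proof uses only Selberg's bound $\theta=\frac14$.

### Sources of the ideas

Inserting a root number is a known device; see [M1, §3.3] and [BK2]. Dualising both divisor functions is the idea behind the Kuznetsov–Motohashi formula for the fourth moment [M2]. Lemma 1 is a variant of a computation in [ILS, §8], and Lemma 2 is essentially in [DI]; we prove both. Section 4 combines the level-switching method of Deshouillers and Iwaniec [DI, §8] with a functional equation. For other large sieve inequalities for exceptional forms averaged over the level, see [W] and [P].

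## 2. Standard tools

### Conventions

Fix a small $\varepsilon>0$, on which implied constants may depend, and let $K$ be large. Write $A\lesssim B$ for $|A|\ll K^{O(\varepsilon)}B$. After truncation all parameters will be at most $K^{O(1)}$, so logarithms and values of the divisor function $\tau$ are $\lesssim1$. *Negligible* means $O(K^{-100})$.

A *bump* is a smooth function on $(0,\infty)^d$ whose support lies in a fixed compact set and each of whose derivatives is bounded, uniformly in all parameters. Mellin inversion writes a bump as
$$F(x)=\int \hat F(t)\prod_j x_j^{it_j}w(x_j)\,dt,$$
with $w$ a cutoff and $\hat F$ rapidly decreasing. Absorb $|\hat F(t)|^{1/(d+1)}$ into each of the $d$ factors. Then $F$ is an integral, of total mass $O(1)$, of products of bumps in one variable.

A weight $F$ is *flat* if $x^\alpha\partial^\alpha F\ll_\alpha K^{O(\varepsilon)}$ for all $\alpha$, with exponent independent of $\alpha$. After a smooth dyadic partition, a flat weight can therefore be replaced by a product of bumps $\prod U_j(x_j/X_j)$, at the cost of a factor $\lesssim 1$. We call this *separating variables*. An unlabelled $\sup$ is over the bumps and dyadic sizes that arise.

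### The Petersson formula

Let $\omega_f=2\pi^2/((k-1)L(1,\mathrm{sym}^2f))$, so that $\omega_f\gg k^{-1-\varepsilon}$. By [IK, Proposition 14.5],
$$i^k\sum_{f\in H_k}\omega_f\lambda_f(m)\lambda_f(n)=i^k\delta_{m=n}+2\pi\sum_{c\ge1}\frac{S(m,n;c)}cJ_{k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big).\tag{1}$$

**Lemma 1.** *Let $h$ be a bump and $H(x)=\sum_{\nu\text{ odd}}h(\nu/K)J_\nu(x)$. For all $j,A\ge0$,*
$$H^{(j)}(x)\ll_{j,A} K^{-j}(1+x/K)^{-A}\quad(0<x\le K^3),$$
*and $H(x)\ll_A x^2K^{-A}$ for $0<x\le K^{1-\varepsilon}$.*

*Proof.* The second bound follows from $|J_\nu(x)|\le (x/2)^\nu/\nu!$.

For the first, extend $h$ by zero to $\mathbb R$ and write $h(y)=\int\hat h(t)e^{iyt}dt$. The identity $\sum_{\nu\text{ odd}}J_\nu(x)e^{i\nu t}=i\sin(x\sin t)$ gives
$$H(x)=i\int\hat h(t)\sin\big(x\sin\tfrac tK\big)\,dt.$$
So $K^jH^{(j)}(x)$ is a combination of the two integrals
$$\int\Big[\hat h(t)\,\big(K\sin\tfrac tK\big)^j\,e^{\pm ix(\sin\frac tK-\frac tK)}\Big]e^{\pm ixt/K}\,dt .$$
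For $x\le K^3$, every $t$-derivative of $x(\sin\frac tK-\frac tK)$ of positive order is $O(1+t^2)$. Hence the bracket is a Schwartz function of $t$, uniformly in $x$ and $K$. Integration by parts finishes the proof. ∎

### The Voronoi formula

For a bump $U$ and $(x,c)=1$, we have [IK, §4.5]
$$\begin{aligned}\frac1M\sum_{m\ge1}\tau(m)e\Big(\frac{mx}c\Big)U\Big(\frac mM\Big)={}&\frac1c\int\Big(\log\frac{My}{c^2}+2\gamma\Big)U(y)\,dy\\&+\frac1c\sum_{m\ne0}\tau(|m|)e\Big(-\frac{m\bar x}c\Big)U^*\Big(\frac{Mm}{c^2}\Big).\end{aligned}\tag{2}$$
Here $U^*(z)$ is the integral of $U(y)$ against $-2\pi Y_0(4\pi\sqrt{zy})$ if $z>0$, and against $4K_0(4\pi\sqrt{|z|y})$ if $z<0$. The usual integration by parts gives
$$z^j(U^*)^{(j)}(z)\ll_{j,\sigma}|z|^{-\sigma}\qquad(j\ge0,\ \sigma>0).\tag{3}$$

### The Kuznetsov formula and the large sieve

For $q,m,n\ge1$ and $\Phi\in C_c^\infty(0,\infty)$, put
$$\mathcal S_0^\pm(m,n)=\sum_{(c,q)=1}\frac{S(\bar qm,\pm n;c)}{c\sqrt q}\Phi\Big(\frac{4\pi\sqrt{mn}}{c\sqrt q}\Big),$$
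$$\mathcal S_\infty^\pm(m,n)=\sum_{c\ge1}\frac{S(m,\pm n;cq)}{cq}\Phi\Big(\frac{4\pi\sqrt{mn}}{cq}\Big).$$
These are the sums of Kloosterman sums for the pairs of cusps $(\infty,0)$ and $(\infty,\infty)$ of $\Gamma_0(q)$; see [DI, §1] or [KY2]. For $\mathfrak a\in\{0,\infty\}$, the Kuznetsov formula [DI, Theorem 1] states that
$$\mathcal S^\pm_{\mathfrak a}(m,n)=\int\Phi^\pm(u)\,\overline{\rho_{u,\infty}(m)}\,\rho_{u,\mathfrak a}(\pm n)\,du,\qquad \Phi^\pm(u)=\int_0^\infty\mathcal J_u^\pm(x)\Phi(x)\frac{dx}x.\tag{4}$$

The integral $du$ runs over orthonormal bases of Maass and holomorphic cusp forms on $\Gamma_0(q)$, and over the Eisenstein spectrum. The $\rho_{u,\mathfrak a}(n)$ are the Fourier coefficients at $\mathfrak a$. The normalisations and the kernels, the latter up to positive absolute constants, are as follows.

- For a Maass form or Eisenstein series with eigenvalue $\frac14+t^2$, where $t=t_u$, the $n$-th Fourier term is $\rho_{u,\mathfrak a}(n)\sqrt{y\cosh\pi t}\,K_{it}(2\pi|n|y)e(nx)$, and
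$$\mathcal J^+_u=\frac{J_{-2it}-J_{2it}}{\sin\pi it},\qquad\mathcal J^-_u=\frac{I_{-2it}-I_{2it}}{\sin\pi it}.$$
- For a holomorphic form of weight $\kappa$, the $n$-th term is $\rho_{u,\mathfrak a}(n)\Gamma(\kappa)^{-1/2}(4\pi n)^{(\kappa-1)/2}e(nz)$. Here $\mathcal J_u^+=i^\kappa J_{\kappa-1}$ and $\mathcal J^-_u=0$, and we set $t_u=\kappa$.

The spectral large sieve [DI, Theorem 2] states that, for $T\ge1$,
$$\int_{|t_u|\le T}\Big|\sum_{n\asymp N}a_n\rho_{u,\mathfrak a}(\pm n)\Big|^2du\ll\Big(T^2+\frac{N^{1+\varepsilon}}q\Big)\sum|a_n|^2.\tag{5}$$

A Maass cusp form is *exceptional* if its eigenvalue is $\frac14-\theta_u^2$ with $\theta_u>0$. In that case $\theta_u\le\min(\theta,\frac14)$. Write $\rho_u=\rho_{u,\infty}$ and
$$E_q(X;a)=\sum_{u\text{ exceptional}}X^{2\theta_u}\Big|\sum_na_n\rho_u(n)\Big|^2 .$$
This does not depend on the orthonormal eigenbasis chosen at level $q$.

**Lemma 2.** *Let $\phi$ be a bump, let $X$ be large, and take $\Phi(x)=\phi(Xx)$. Let $a,b$ be sequences of $\ell^2$-norm $\lesssim1$, supported on $m\asymp N_1$ and $n\asymp N_2$, where $N_1,N_2\le N$. Put $\mathcal K=\sum_{m,n}\bar a_mb_n\mathcal S^\pm_{\mathfrak a}(m,n)$.*

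*(a) We have $\mathcal K\lesssim 1+N/q+E_q(X;a)+E_q(X;b)$.*

*(b) Suppose that $\mathfrak a=\infty$, the sign is $+$, $a=b$, and $\phi\ge0$ is fixed and nonzero. Then $\mathcal K=\mathcal K_1+\mathcal K_2$, where $\mathcal K_1$ is nonnegative, $\mathcal K_1\gg E_q(X;a)$, and $\mathcal K_2\lesssim1+N/q$.*

Part (b) and the sums $\mathcal S_\infty^\pm$ are used only in Section 4.

*Proof.* For $0<x\le1$ and $\Re\nu\ge-\frac12$, the power series show that $J_\nu(x)$ and $I_\nu(x)$ have the form
$$\frac{(x/2)^\nu}{\Gamma(1+\nu)}\big(1+x^2R(\nu,x)\big),$$
where $R$ and its derivatives are bounded. Thus $\Phi^+(u)\ll2^{-\kappa}$ for holomorphic $u$. For real $|t_u|\ge1$, Stirling's formula and three integrations by parts give $\Phi^\pm(u)\ll|t_u|^{-3}$.

For $|\nu|\le2$, the $\nu$-derivative of the displayed function is
$$-\frac{(x/2)^\nu}{\Gamma(1+\nu)}\Big(\log\frac1x+O(1)\Big).$$
Integrate this between $\pm2it_u$, with $x\asymp1/X$. For real $|t_u|\le1$ we get $\mathcal J_u^\pm(x)\ll\log X$. For exceptional $u$ we find that $\mathcal J_u^\pm(x)$ is positive and $\asymp(X^{2\theta_u}-X^{-2\theta_u})/\theta_u$, so
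$$X^{2\theta_u}\ll\mathcal J_u^\pm(x)\ll X^{2\theta_u}\log X .$$

Now apply (4) and the inequality $2|AB|\le|A|^2+|B|^2$. By (5), the non-exceptional spectrum contributes $\lesssim1+N/q$. The last display then gives (b). It also gives (a), because replacing $\rho_u(n)$ by $\rho_{u,\mathfrak a}(\pm n)$ does not change $E_q$: the maps $z\mapsto-1/(qz)$ and $z\mapsto-\bar z$ act unitarily on each Laplace eigenspace. ∎

## 3. Proof of Theorem 1

### Step 1. Insert the root number

For $j=1,2$, let
$$V_j(y,k)=\frac1{\pi i}\int_{(1)}\Big(\frac{\Gamma(\frac k2+s)}{(2\pi)^s\Gamma(\frac k2)}\Big)^j\zeta(1+2s)^{j-1}y^{-s}e^{s^2}\frac{ds}s .$$
For real $k\asymp K$ and any $\sigma>0$, Stirling's formula gives
$$(y\partial_y)^\alpha(k\partial_k)^{\alpha'}V_j(y,k)\ll_{\alpha,\alpha',\sigma}(K^j/y)^\sigma .$$
So $V_j$ is flat for $y\gg 1$, and the range $y>K^{j+\varepsilon}$ can be discarded below.

For every even $k$ and every $f\in H_k$,
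$$L(\tfrac12,f)^5=i^k\Big(\sum_m\frac{\tau(m)\lambda_f(m)}{\sqrt m}V_2(m,k)\Big)^2\sum_r\frac{\lambda_f(r)}{\sqrt r}V_1(r,k).\tag{6}$$
Indeed, by the approximate functional equation [IK, Theorem 5.3], the $m$-sum always equals $L(\frac12,f)^2$, and the $r$-sum equals $L(\frac12,f)$ when $i^k=1$. When $i^k=-1$, both sides vanish.

We combine the $r$-sum with one $m$-sum. The relations
$$\lambda_f(r)\lambda_f(m)=\sum_{a\mid(r,m)}\lambda_f\Big(\frac{rm}{a^2}\Big),\qquad\tau(am)=\sum_{d\mid(a,m)}\mu(d)\tau\Big(\frac ad\Big)\tau\Big(\frac md\Big)$$
give, on writing $a=bd$,
$$\frac{\lambda_f(r)}{\sqrt r}\sum_m\frac{\tau(m)\lambda_f(m)}{\sqrt m}V_2(m,k)=\sum_{b\ell=r}\sum_{d\mid\ell}\frac{\tau(b)\mu(d)}{bd}\sum_m\frac{\tau(m)\lambda_f(\ell m)}{\sqrt{\ell m}}V_2(bd^2m,k).$$

Since $L(\frac12,f)\ge0$ by [KZ], we may majorise $\mathcal M$ by inserting the weights $K^{1+\varepsilon}\omega_f$ and a smooth cutoff in $k/K$. Apply (6), sum trivially over $b,d,\ell$, and separate the remaining variables. This gives
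$$\mathcal M\lesssim1+K\sum_{\ell\le K^{1+\varepsilon}}\sup|T_\ell|,$$
where, for bumps $h,U_1,U_2$ and $1\ll M_1,M_2\ll K^{2+\varepsilon}$,
$$T_\ell=\sum_{m,n}\frac{\tau(m)\tau(n)}{\sqrt{\ell M_1M_2}}U_1\Big(\frac m{M_1}\Big)U_2\Big(\frac n{M_2}\Big)\sum_{k\text{ even}}h\Big(\frac{k-1}K\Big)\,i^k\sum_{f\in H_k}\omega_f\lambda_f(\ell m)\lambda_f(n).$$

### Step 2. Apply the Petersson formula

Apply (1). There are $\ll\min(M_1,M_2/\ell)\le\sqrt{M_1M_2/\ell}$ pairs with $n=\ell m$, so the diagonal contributes $\lesssim K/\ell$.

In the other terms, the sum over $k$ is $H(4\pi\sqrt{\ell mn}/c)$, whose argument is less than $K^3$. By Lemma 1 this weight is flat, and up to a negligible error it restricts $c$ to dyadic ranges $c\asymp C$ with
$$\sqrt{\ell M_1M_2}/K\lesssim C\lesssim\sqrt{\ell M_1M_2}/K.\tag{7}$$
Separate variables and open the Kloosterman sum. With new bumps $U_1,U_2,U_3$, put
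$$A_j(\alpha)=\frac1{M_j}\sum_m\tau(m)e(m\alpha)U_j\Big(\frac m{M_j}\Big),$$
$$\Sigma_\ell=\sum_cU_3\Big(\frac cC\Big)\sum_{\substack{x\bmod c\\(x,c)=1}}A_1\Big(\frac{\ell x}c\Big)A_2\Big(\frac{\bar x}c\Big).$$
The factor in front of $\Sigma_\ell$ in $T_\ell$ is $\sqrt{M_1M_2}/(C\sqrt\ell)\lesssim K/\ell$. Hence
$$\mathcal M\lesssim K^2\sum_{\ell\le K^{1+\varepsilon}}\frac{1+\sup|\Sigma_\ell|}\ell.\tag{8}$$

### Step 3. Apply the Voronoi formula to both factors

Reduce $\ell x/c$ to lowest terms. Use (2) to write the two factors in $\Sigma_\ell$ as $A_j=P_j+A_j^*$, where $P_j$ is the integral term. Both $P_j$ are independent of $x$, with $P_1\lesssim(\ell,c)/c$ and $P_2\lesssim1/c$. We have
$$A_1A_2=A_1^*A_2^*+P_1A_2+A_1P_2-P_1P_2 .$$
The elementary bounds $|S(m,0;c)|\le(m,c)$ and $\sum_{m\le M}(m,c)\le M\tau(c)$ give
$$\sum_xA_1(\ell x/c)\lesssim(\ell,c),\qquad\sum_xA_2(\bar x/c)\lesssim1.$$
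So each of the last three products contributes $\lesssim\sum_{c\asymp C}(\ell,c)/c\lesssim1$ to $\Sigma_\ell$.

Let $\Sigma_\ell^*$ be the contribution of $A_1^*A_2^*$. Put $\delta=(\ell,c)$ and $\ell=\delta r$, and replace $c$ by $\delta c$, so that now $(r,c)=1$. If $m,n$ are the dual variables, the sum over $x$ is
$$\sum_{\substack{x\bmod\delta c\\(x,\delta c)=1}}e\Big(-\frac{m\overline{rx}}c-\frac{nx}{\delta c}\Big)=\sum_{\substack{dg=\delta\\(d,c)=1,\ g\mid n}}\mu(d)\,g\,S\big(\overline{rd}\,m,n/g;c\big).$$
To see this, detect $(x,\delta)=1$ by $\sum_{d\mid(x,\delta)}\mu(d)$, and write $x=dy$ with $y$ modulo $gc$ and $(dy,c)=1$. The shift $y\mapsto y+c$ multiplies the summand by $e(-n/g)$. So the $y$-sum vanishes unless $g\mid n$, and then it is $g$ times the stated Kloosterman sum.

Put $q=rd$ and replace $n$ by $gn$. We obtain
$$\begin{aligned}\Sigma^*_\ell=\sum_{qg=\ell}\sum_{d\mid q}\frac{\mu(d)}d&\sum_{m,n\ne0}\tau(|m|)\tau(g|n|)\sum_{(c,q)=1}\frac{S(\bar qm,n;c)}{c^2}\\&\times U_1^*\Big(\frac{M_1m}{c^2}\Big)U_2^*\Big(\frac{M_2n}{d^2gc^2}\Big)U_3\Big(\frac{dgc}C\Big).\end{aligned}\tag{9}$$

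### Step 4. Apply the large sieve

Fix $q,g,d$ and the signs of $m,n$, and put $D=C/(dg)$, so that $c\asymp D$. By (3), the weight in (9) is flat, and we may restrict to dyadic ranges $|m|\asymp N_1$, $|n|\asymp N_2$ with
$$N_1\lesssim\frac{D^2}{M_1}\lesssim\frac{qM_2}{K^2},\qquad N_2\lesssim\frac{C^2}{gM_2}\lesssim\frac{qM_1}{K^2}.$$
Here we used (7). In particular $N_1N_2\lesssim qD^2/K^2$. Therefore
$$N_1,N_2\lesssim q,\qquad X:=D\sqrt{\frac q{N_1N_2}}\gtrsim K.\tag{10}$$

Regard the weight as a function of $|m|/N_1$, $|n|/N_2$ and $4\pi X\sqrt{|mn|}/(c\sqrt q)$, all of which are $\asymp1$, and separate these variables. Note that
$$\frac1{c^2}=\frac Dc\cdot\frac qX\cdot\frac1{\sqrt{N_1N_2}}\cdot\frac1{c\sqrt q},$$
and absorb $D/c$ into the weight. The sum over $m,n,c$ becomes $(q/X)\mathcal K$, with $\mathcal K$ as in Lemma 2 for $\mathfrak a=0$. Both sequences have the form
$$a_n=N^{-1/2}\tau(gn)W(n/N),\qquad W\text{ a bump},\quad N\lesssim q,\tag{11}$$
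with $g$ replaced by $1$ in the first. Their $\ell^2$-norms are $\lesssim 1$.

Since $X\gtrsim K\gtrsim q$ and $2\theta_u<1$, Lemma 2(a) gives
$$\frac qX\mathcal K\lesssim\frac qX\Big(1+\sup_aE_q(X;a)\Big)\lesssim1+\frac qK\sup_aE_q(K;a),$$
where $a$ runs over the sequences (11) with $g\le K^{1+\varepsilon}$. Inserting this in (9) and (8), and summing over $d$ and $g$, we find
$$\mathcal M\lesssim K^2+K\sum_{q\le K^{1+\varepsilon}}\sup_aE_q(K;a).\tag{12}$$
As $N\lesssim q$, the large sieve (5) gives $E_q(K;a)\lesssim K^{2\theta}$. Hence $\mathcal M\lesssim K^{2+2\theta}$, which proves Theorem 1. ∎

## 4. Supplement: proof of Theorem 2

We now exploit the sum over $q$ in (12). Let $\mathcal N_r$ be the set of exceptional newforms of level $r$, normalised in $L^2(\Gamma_0(r)\backslash\mathbb H)$. For these forms $\rho_u(n)=\rho_u(1)\lambda_u(n)$ when $n\ge1$. Put
$$Z_r(X,t)=\sum_{u\in\mathcal N_r}|\rho_u(1)|^2X^{2\theta_u}|L(\tfrac12+it,u)|^4 .$$
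Call $\beta\ge1$ *admissible* if there is a $B\ge 0$ such that
$$\sum_{r\le K}Z_r(K,t)\ll K^\beta(1+|t|)^B\qquad\text{for all }K\ge1,\ t\in\mathbb R.\tag{13}$$
By (5) we have $\sum_{u\in\mathcal N_r}|\rho_u(1)|^2\ll1$. The convexity bound therefore shows that some $\beta$ is admissible. From now on, all implied constants, including those in $O(\varepsilon)$, may depend on $\beta$ and $B$.

A *divisor sequence* is one of the form
$$a_n=N^{-1/2}\tau(gn)n^{iw}W(n/N),$$
where $W$ is a bump, $w$ is real, $|w|\lesssim1$, and $g,N\le K^{O(1)}$. The point of the next lemma is that $N$ may be much larger than the level.

**Lemma 3.** *If $\beta$ is admissible and $1\le X\le K$, then*
$$\sum_{q\lesssim X}\sup_aE_q(X;a)\lesssim X^\beta,$$
*where the supremum is over divisor sequences.*

*Proof.* We use the orthonormal basis at level $q$ constructed by Blomer and Milićević [BM, §5]. For each $r\mid q$ and $u\in\mathcal N_r$, it contains $\tau(q/r)$ forms
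$$\sum_{d\mid q/r}\xi_d\,u(dz),\qquad\xi_d\ll q^\varepsilon(r/q)^{1/2},$$
and these are all its exceptional members. The factor $(r/q)^{1/2}$ appears because we normalise $u$ at level $r$.

The $dm$-th coefficient of $u(dz)$ is $\sqrt d\,\rho_u(1)\lambda_u(m)$. By Mellin inversion,
$$\sqrt d\sum_ma_{dm}\lambda_u(m)=\frac{N^{iw}}{2\pi i}\int_{(2)}\widetilde W(s+iw)\Big(\frac Nd\Big)^{s-\frac12}\sum_m\frac{\tau(gdm)\lambda_u(m)}{m^s}\,ds.\tag{14}$$
Let $\chi$ be the principal character modulo $r$. Comparing Euler factors shows that the Dirichlet series here equals
$$\frac{L(s,u)^2}{L(2s,\chi)}\prod_{p^j\parallel gd}\Big(1+j\,\frac{1-\lambda_u(p)p^{-s}+\chi(p)p^{-2s}}{1-\chi(p)p^{-2s}}\Big).$$
Suppose $\Re s\ge\frac12$. Then $1/L(2s,\chi)\lesssim1+|s|$. By the trivial bound $|\lambda_u(p)|\le p^{1/2}+p^{-1/2}$, each factor of the product is at most $1+6j$ in absolute value, so the product is $\lesssim1$.

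Moving the contour to $\Re s=\frac12$, we see that (14) is
$$\lesssim\int|L(\tfrac12+it,u)|^2(1+|t|)^{-B-2}dt.$$
By Cauchy–Schwarz,
$$E_q(X;a)\lesssim\sum_{r\mid q}\frac rq\int Z_r(X,t)(1+|t|)^{-B-2}dt .$$
Sum over $q\le Y=XK^{O(\varepsilon)}$, use $Z_r(X,t)\le Z_r(Y,t)$, and apply (13). ∎

**Lemma 4.** *If $\beta$ is admissible, then so is every $\beta'>(1+\beta)/2$.*

*Proof.* Since $\theta_u\le\frac14$,
$$Z_r(K,t)\le(K/X)^{1/2}Z_r(X,t)\qquad(X\le K).\tag{15}$$
By (15) and a dyadic decomposition, it suffices to prove (13) for $\beta'$ with the sum restricted to $K/2<r\le K$. We may assume that $K$ is large. If $|t|>K^\varepsilon$, the bound follows from the hypothesis on replacing $B$ by $B+\beta/\varepsilon$.

So let $|t|\le K^\varepsilon$, and put $X=K^{1/\beta}$. We shall show that
$$\sum_{K/2<r\le K}Z_r(X,t)\lesssim K.\tag{16}$$
For small enough $\varepsilon$ this suffices, by (15) and the inequality $1+\frac12(1-\frac1\beta)\le\frac12(1+\beta)$.

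*Reduction to divisor sequences.* Let $\gamma_u(s)$ be the gamma factor of $L(s,u)$, and let $\chi$ be as above. The approximate functional equation for $L(s,u)^2$ gives, for any $\sigma>0$,
$$|L(\tfrac12+it,u)|^2\le\frac1\pi\Big|\sum_m\frac{\tau(m)\lambda_u(m)}{m^{1/2+it}}\int_{(\sigma)}G_u(s)\Big(\frac rm\Big)^sds\Big|,$$
where, uniformly in $u$,
$$G_u(s)=\frac{\gamma_u(\frac12+it+s)^2}{\gamma_u(\frac12+it)^2}L(1+2it+2s,\chi)\frac{e^{s^2}}s\ll_\sigma(1+|t|)^{2\sigma}e^{-|s|}.$$
Split the sum smoothly into ranges $m\asymp N$. Taking $\sigma$ large, discard $N>K^{1+3\varepsilon}$. In the other ranges take $\sigma=\varepsilon$, discard $|\Im s|>K^\varepsilon$, bound $G_u(s)r^s$ in absolute value, and apply Cauchy–Schwarz.

Up to a negligible error, $|L(\frac12+it,u)|^4$ is then $\lesssim$ an average of $|\sum a_m\lambda_u(m)|^2$ over divisor sequences with $N\lesssim K$. Neither the sequences nor the averaging measure depend on $r$ or $u$. Fix a bump $\phi\ge0$ with $\phi\ge1$ on $[\frac12,1]$. By positivity, (16) follows if we show, for each such sequence $a$, that
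$$\sum_q\phi(q/K)E_q(X;a)\lesssim K.\tag{17}$$

*Switching the level.* By Lemma 2(b), the left side of (17) is
$$\lesssim K+\Big|\sum_c\sum_{m,n}\bar a_ma_n\sum_q\frac{S(m,n;cq)}{cq}\,\phi\Big(\frac qK\Big)\phi\Big(\frac{4\pi X\sqrt{mn}}{cq}\Big)\Big| .$$
Only $c\asymp XN/K\lesssim X$ occur. Fix such a $c$. The weight is a bump in the variables $m/N$, $n/N$ and $4\pi X\sqrt{mn}/(cq)$. After we separate them, the sum over $q$ is a sum $\mathcal S_\infty^+(m,n)$ *at level $c$*, and the coefficients are still divisor sequences. By Lemma 2(a) and Lemma 3, the absolute value is
$$\lesssim\sum_{c\lesssim X}\Big(1+\frac Nc+\sup_bE_c(X;b)\Big)\lesssim X+N+X^\beta\lesssim K .$$
This proves (17), and with it the lemma. ∎

Iterating Lemma 4 shows that every $\beta>1$ is admissible. The sequences (11) are divisor sequences, so (12) and Lemma 3 with $X=K$ give $\mathcal M\lesssim K^{1+\beta}$. Taking first $\beta-1$ and then $\varepsilon$ small proves Theorem 2. ∎
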